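# Feedback Nash Equilibria of Linear Quadratic Differential Games: Implicit Regularization and Global Existence

Claude

*Autonomous unpublished manuscript*

**Abstract.** The stationary linear feedback Nash equilibria of an $N$-player linear quadratic (LQ) differential game are the stabilizing solutions of $N$ coupled algebraic Riccati equations. These equations go back to 1969, yet existence results have required small data, weak coupling, a scalar state, or other special structure. The difficulty is that the players share no coercive cost that keeps their gains bounded and stabilizing. We show that the equilibrium conditions are *implicitly regularized*: a single Lyapunov certificate dominates all value matrices and confines all equilibria. A degree argument then gives existence. Suppose the players can jointly control the plant, each state cost is detectable, and the control weights satisfy $0<R_{ij}<2R_{jj}$. Then an equilibrium exists, for any number of players, any state dimension, and arbitrarily unstable dynamics. The constant $2$ cannot be increased. For positive definite state costs, we also allow zero cross weights in four classes of games, including all games with an invertible joint input matrix and all games with two single-input players. In every case covered, some equilibrium is joined to the cooperative solution by a continuous path, and the number of equilibria is generically odd.

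## 1 Introduction

General-sum LQ games are a basic model of competing decision makers in control and economics [1, 2, 3]. They are also a standard benchmark for multi-agent reinforcement learning [4, 5]. Consider the system and costs

$$
\dot x=Ax+\sum_{j=1}^N B_ju_j,\qquad 
J_i=\int_0^\infty\Big(x^\top Q_ix+\sum_{j=1}^N u_j^\top R_{ij}u_j\Big)dt. \tag{1.1}
$$

As a policy optimization problem, this game has three ingredients.

- **Decision variables.** Player $i$ chooses a gain $K_i$ and applies $u_i=-K_ix$.
- **Objectives.** Player $i$ minimizes $J_i$ with the other gains fixed. The *cross weights* $R_{ij}$, $j\ne i$, measure what the effort of player $j$ costs player $i$.
- **Feasible set.** The gains must jointly stabilize the plant. No player needs to be able to do so alone.

For $N=1$ this is the linear quadratic regulator (LQR), and controllability with positive definite weights guarantees a solution. One proof uses coercivity: the cost has compact sublevel sets inside the stabilizing set [6, 7]. That proof fails for $N\ge2$. An equilibrium does not minimize a common cost, and the players can drive each other's gains to infinity. Algorithms for the game therefore usually assume that an equilibrium exists, or impose a contraction or potential structure that supplies one.

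This raises the question: *does an equilibrium exist under hypotheses like those of LQR, with no restriction on the size or structure of $A$ and $Q_i$?*

Our approach resembles that of Zhang, Hu and Başar [8], who faced a lack of coercivity in mixed $\mathcal H_2/\mathcal H_\infty$ control. They used the value matrix of one controller as a certificate for the Riccati inequality of another. This confined their iterates without any projection, a property they called implicit regularization. We transfer certificates between *players*. The value matrix of a cooperative problem serves as a certificate for every player at once.

Our contribution has three parts.

1. We prove an explicit bound on the total damping at every equilibrium, and deduce that all equilibria lie in a compact set of stabilizing gains (Theorem 4.2).
2. We prove existence whenever $(A,B)$ is controllable, each $(A,Q_i)$ is detectable, and $0<R_{ij}<2R_{jj}$ (Theorem 4.4). With positive definite weights, the condition $R_{ij}\le\theta R_{jj}$ guarantees existence if and only if $\theta\le2$ (Theorem 4.5).
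3. For $Q_i>0$, we allow singular or zero cross weights in four classes of games (Assumption 2.3).

We do not settle the case of singular cross weights with an arbitrary input matrix. Section 6.1 identifies the obstruction.

### Related Work

**Existence of feedback equilibria.** The coupled Riccati equations originate with Starr and Ho [1]. The closest earlier result known to us is that of Papavassilopoulos, Medanic and Cruz [9], who apply Brouwer's theorem under norm conditions on the data. Freiling, Jank and Abou-Kandil [10] give conditions that exclude blow-up on finite horizons. Scalar games, which may have no equilibrium or several, are well understood [3, 11]. Algebraic methods can decide individual instances [12]. Li and Gajic [13] proposed Lyapunov iterations under stabilizability and detectability assumptions. Such assumptions alone cannot ensure a solution for arbitrary cross weights (§2.1). To the best of our knowledge, the existence results below are new.

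**Policy optimization for LQ games.** Gradient play can avoid equilibria [4], while finite-horizon convergence holds under a condition on the noise [5]. Recent work uses approximate potentials [14, 15] or a contraction assumption [16]. Handwerker et al. [17] give a local convergence criterion for sequential policy iteration, and note that a convergent run certifies solvability of the given instance. Our results certify solvability in advance.

**Borrowed tools.** Besides the implicit regularization viewpoint of [8], we use Kalman's return-difference identity [18] and the continuation principle of Leray and Schauder [19]. Homotopies for coupled Riccati equations appear in [20]. Structural conditions on the control coupling also underlie the a priori estimates of Bensoussan and Frehse [21] for stochastic games with nondegenerate noise.

**Notation.** Inequalities between symmetric matrices are in the Loewner order. We write $\|\cdot\|$, $\|\cdot\|_F$ and $\rho(\cdot)$ for the operator norm, Frobenius norm and spectral radius, and $\mathrm j=\sqrt{-1}$.

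## 2 Preliminaries

### 2.1 Motivating Example: A Scalar Game

Let $\dot x=u_1+\dots+u_N$, and let player $i$ have running cost $x^2+u_i^2+r\sum_{j\ne i}u_j^2$, with $r\ge0$. Gains $k_i$ are stabilizing when $\tau=\sum_ik_i>0$. By Lemma 2.4 below, they form an equilibrium exactly when, in addition,

$$
2\tau k_i=1+k_i^2+r\sum_{j\ne i}k_j^2\qquad\text{for all }i. \tag{2.1}
$$

**Lemma 2.1.** *This game has an equilibrium if and only if $1+r(N-1)<2N$.*

*Proof.* Put $\kappa=1+r(N-1)$. Summing (2.1) gives

$$
2\tau^2=N+\kappa\sum_ik_i^2\ge N+\kappa\tau^2/N,
$$

so $\kappa<2N$. Conversely, if $\kappa<2N$, then $k_i=(2N-\kappa)^{-1/2}$ solves (2.1). ∎

As $r$ increases to $2+1/(N-1)$, the equilibrium escapes to infinity. Some bound on the cross weights is therefore necessary. We will see that, uniformly in $N$, this example already determines the right bound.

### 2.2 Bigger Picture: General $N$-Player Games

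In (1.1), let $x\in\mathbb R^n$, $u_i\in\mathbb R^{m_i}$, $B_i\ne0$, $Q_i\ge0$, $R_{ij}\ge0$ and $R_{ii}>0$. After rescaling each input, we assume $R_{ii}=I$. Put $m=\sum_im_i$ and

$$
B=[B_1\ \cdots\ B_N],\qquad K=[K_1^\top\ \cdots\ K_N^\top]^\top,\qquad R_i=\operatorname{diag}(R_{i1},\dots,R_{iN}).
$$

Write $A_K=A-BK$ and $\mathcal K=\{K: A_K\text{ is Hurwitz}\}$.

**Definition 2.2.** A gain $K\in\mathcal K$ is a *feedback Nash equilibrium* if the following holds for every $i$ and every initial state. When all players $j\neq i$ use $u_j=-K_jx$, the law $u_i=-K_ix$ minimizes $J_i$ among all locally square-integrable controls for which $x(t)\to0$.

**Assumption 2.3.** The pair $(A,B)$ is controllable, and $R_{ij}\le\theta R_{jj}$ for all $i,j$, where $\theta\ge1$. Moreover, one of the following holds.

- **(P1)** $\theta<2$, all $R_{ij}>0$, and each $(A,Q_i^{1/2})$ is detectable.
- **(P2)** $\theta=2$, all $R_{ij}>0$, and all $Q_i>0$.
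- **(S)** $\theta<2$, all $Q_i>0$, and at least one of these conditions holds:
  - **(S1)** all $B_i$ have the same range;
  - **(S2)** $B$ is square and invertible;
  - **(S3)** $N=2$ and $m_1=m_2=1$;
  - **(S4)** $B$ has full column rank and $n\le4$.

Case (S) allows $R_{ij}=0$ for $j\ne i$. Condition (S2) covers the common model in which each player directly steers its own block of coordinates, with arbitrary coupling through $A$ and $Q_i$.

### 2.3 Riccati Characterization

For $K\in\mathcal K$, the value matrix $P_i=P_{i,K}\ge0$ solves

$$
A_K^\top P_i+P_iA_K+Q_i+K^\top R_iK=0. \tag{2.2}
$$

The next lemma is standard [2, 3]. A proof is included in §A.1.

**Lemma 2.4.** *A gain $K\in\mathcal K$ is a feedback Nash equilibrium if and only if $K_i=B_i^\top P_{i,K}$ for every $i$.*

Substituting these gains into (2.2) gives the coupled Riccati equations

$$
A_K^\top P_i+P_iA_K+P_iB_iB_i^\top P_i+\widetilde Q_i=0,\qquad 
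\widetilde Q_i=Q_i+\sum_{j\ne i}K_j^\top R_{ij}K_j. \tag{2.3}
$$

## 3 Landscape and Continuation

### 3.1 Landscape

Each equation in (2.3) is a bounded real Riccati equation, of the kind used for policy evaluation in [8]. Here the disturbance channel is $B_i$ and the attenuation level is one. Define

$$
X(s)=(sI-A_K)^{-1}B,\qquad S(s)=I-KX(s),
$$

with block columns $X_i$ and blocks $S_{ij}$. Multiplying (2.3) by $X_i^*$ and $X_i$ on the imaginary axis gives Kalman's identity

$$
S_{ii}^*S_{ii}+X_i^*\widetilde Q_iX_i=I.
$$

Thus every equilibrium automatically satisfies $N$ separate $\mathcal H_\infty$ constraints. The corresponding upper bound on the squared $\mathcal H_2$ norm of channel $i$ is $\operatorname{tr}(B_i^\top P_iB_i)$. At an equilibrium these bounds add up to the total damping supplied by feedback:

$$
\tau(K):=\operatorname{tr}(BK)=\operatorname{tr}A-\operatorname{tr}A_K=\sum_i\operatorname{tr}(B_i^\top P_iB_i). \tag{3.1}
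$$

The $N$ certificates are different matrices, so we need a common one to compare them with. Fix $\bar Q>0$ with $Q_i\le\bar Q$ for all $i$. Define $G_K$ by

$$
A_K^\top G_K+G_KA_K+\bar Q+K^\top K=0. \tag{3.2}
$$

This is the value matrix of a cooperative LQR problem. By standard LQR theory, the equation

$$
A^\top\bar P+\bar PA+\bar Q-\bar PBB^\top\bar P=0 \tag{3.3}
$$

has a unique stabilizing solution $\bar P>0$. With $\bar K=B^\top\bar P$, we have $G_K\ge G_{\bar K}=\bar P$ for all $K\in\mathcal K$.

It suffices to bound $G_K$ in the input directions. The following variant of LQR coercivity [7] is proved in §A.2.

**Lemma 3.1.** *If $(A,B)$ is controllable, then $\{K\in\mathcal K:\operatorname{tr}(B^\top G_KB)\le c\}$ is compact for every $c>0$.*

### 3.2 Continuation from the Cooperative Problem

For $\lambda\in[0,1]$, consider the game with weights

$$
Q_i^\lambda=(1-\lambda)\bar Q+\lambda Q_i,\qquad R_i^\lambda=(1-\lambda)I+\lambda R_i.
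$$

Then $Q_i\le Q_i^\lambda\le\bar Q$ and $0\le R_i^\lambda\le\theta I$, and the $i$th block of $R_i^\lambda$ is $I$. Let $P_{i,K}^\lambda$ be the value matrices of this game, and set

$$
E^\lambda(K)=\big(K_i-B_i^\top P_{i,K}^\lambda\big)_{i=1}^N,\qquad 
\mathcal Z=\{(K,\lambda)\in\mathcal K\times[0,1]:E^\lambda(K)=0\}.
$$

Up to a factor of two, $E^\lambda$ stacks the players' natural policy gradients. By Lemma 2.4, $\mathcal Z$ consists of all equilibria of all these games.

At $\lambda=0$ every value matrix equals $G_K$. A zero of $E^0$ therefore gives a stabilizing solution of (3.3), so $\bar K$ is the only zero. At $\lambda=1$ we recover the original game.

## 4 Theoretical Results

### 4.1 Implicit Regularization

As $\lambda$ increases, equilibria could escape to infinity or to the boundary of $\mathcal K$. We adapt the terminology of [8] to describe the absence of both failures.

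**Definition 4.1.** The continuation is *implicitly regularized* if $\mathcal Z$ is a compact subset of $\mathcal K\times[0,1]$.

**Theorem 4.2 (Implicit Regularization).**

*(i) Suppose that $(A,B)$ is controllable and $0\le R_{ij}\le\theta R_{jj}$, with $1\le\theta<2$. Then every $(K,\lambda)\in\mathcal Z$ satisfies*

$$
0\le\tau(K)\le\frac{\operatorname{tr}(B^\top\bar PB)}{2-\theta}. \tag{4.1}
$$

*(ii) Under Assumption 2.3, the continuation is implicitly regularized.*

*Proof sketch.* The matrix $\theta G_K$ satisfies every player's Lyapunov inequality, so it dominates every $P_i$. In the metric of $G_K$, the damping $\tau$ is half the squared size of $K$, up to a bounded term. The relation $K_i=B_i^\top P_i$ bounds that squared size by $\theta\tau$. This gives (4.1).

With positive cross weights, (4.1) leads directly to Lemma 3.1. Without them, we must also exclude poles that escape parallel to the imaginary axis. The full proof is in §5.1.

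**Remark 4.3 (Free Riding).** For $\theta=1$, which includes zero cross weights, (4.1) reads $-\operatorname{tr}A_K\le-\operatorname{tr}A_{\bar K}$. No equilibrium supplies more total damping than the cooperative controller.

### 4.2 Global Existence

By *global* we mean that the game need not be close to a stable, decoupled or cooperative one.

**Theorem 4.4 (Global Existence).** *Under Assumption 2.3, the game has a feedback Nash equilibrium. Equivalently, (2.3) has a stabilizing solution with all $P_i\ge0$. Moreover:*

*(i) A continuous path in $\mathcal Z$ joins $(\bar K,0)$ to $(K^*,1)$ for some equilibrium $K^*$.*

*(ii) With the other data fixed, the number of equilibria is finite and odd for almost every positive definite $(Q_1,\dots,Q_N)$.*

The bound on the cross weights is exact.

**Theorem 4.5 (Sharp Threshold).** *Fix $\theta\ge1$. The following statements are equivalent.*

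*(a) Every game with $(A,B)$ controllable, $Q_i>0$ and $0<R_{ij}\le\theta R_{jj}$ has a feedback Nash equilibrium, whatever the number of players and the dimensions.*

*(b) $\theta\le2$.*

## 5 Proofs of Main Results

### 5.1 Proof of Theorem 4.2

Let $(K,\lambda)\in\mathcal Z$, and abbreviate $P_i=P_{i,K}^\lambda$, $G=G_K$ and $\tau=\tau(K)$. The letter $c$ denotes positive constants that do not depend on $(K,\lambda)$.

Since $Q_i^\lambda+K^\top R_i^\lambda K\le\theta(\bar Q+K^\top K)$ and $A_K$ is Hurwitz, we have

$$
0\le P_i\le\theta G,\qquad\text{and hence}\qquad P_iG^{-1}P_i\le\theta P_i. \tag{5.1}
$$

The second inequality holds because the eigenvalues of $G^{-1/2}P_iG^{-1/2}$ lie in $[0,\theta]$.

**Part (i).** Multiply (3.2) by $G^{-1}$ and take the trace. Using $K_i=B_i^\top P_i$, (3.1), (5.1) and $G\ge\bar P$, we obtain

$$
2\tau-2\operatorname{tr}A
=\operatorname{tr}(\bar QG^{-1})+\sum_i\operatorname{tr}(B_i^\top P_iG^{-1}P_iB_i)
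\le\operatorname{tr}(\bar Q\bar P^{-1})+\theta\tau.
$$

Multiplying (3.3) by $\bar P^{-1}$ and taking the trace gives

$$
2\operatorname{tr}A+\operatorname{tr}(\bar Q\bar P^{-1})=\operatorname{tr}(B^\top\bar PB).
$$

These two relations give the upper bound in (4.1). The lower bound follows from (3.1).

**Part (ii).** The set $\mathcal Z$ is closed in $\mathcal K\times[0,1]$. By Lemma 3.1, it suffices to prove

$$
\operatorname{tr}(B^\top GB)\le c\qquad\text{on }\mathcal Z. \tag{5.2}
$$

#### Case (P1)

Choose $L_i$ such that $A-L_iQ_i^{1/2}$ is Hurwitz. A closed-loop trajectory, with $u=-Kx$, satisfies

$$
\dot x=(A-L_iQ_i^{1/2})x+L_iQ_i^{1/2}x+Bu.
$$

Consequently,

$$
\|x\|_{L^2}^2\le c\big(\|x(0)\|^2+\|Q_i^{1/2}x\|_{L^2}^2+\|u\|_{L^2}^2\big).
$$

We have $Q_i^\lambda\ge Q_i$, and $R_i^\lambda$ is positive definite uniformly in $\lambda$. Therefore $G\le c(I+P_i)$ for every $i$. It follows that

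$$
\operatorname{tr}(B^\top GB)=\sum_i\operatorname{tr}(B_i^\top GB_i)\le c(\|B\|_F^2+\tau). \tag{5.3}
$$

Part (i) now gives (5.2).

#### Case (P2)

Inequality (5.3) still holds, so it is enough to bound $\tau$. Suppose that $\tau\to\infty$ along a sequence in $\mathcal Z$. Define

$$
\tilde A=\frac{G^{1/2}AG^{-1/2}}{\tau},\quad 
\tilde B=\frac{G^{1/2}B}{\sqrt\tau},\quad 
\tilde K=\frac{KG^{-1/2}}{\sqrt\tau},\quad 
\tilde P_i=G^{-1/2}P_iG^{-1/2},
$$

and put $F=\tilde A-\tilde B\tilde K$. All weights are uniformly positive definite, so $\varepsilon I\le\tilde P_i\le2I$ for a fixed $\varepsilon>0$. Also,

$$
\tilde K_i=\tilde B_i^\top\tilde P_i,\qquad \sum_i\operatorname{tr}(\tilde K_i\tilde B_i)=1. \tag{5.4}
$$

Thus $\tilde B$ and $\tilde K$ are bounded. Since $G\ge\bar P$, the rescaled state weights tend to zero. Hence

$$
F^\top+F+\tilde K^\top\tilde K\to0,\qquad 
F^\top\tilde P_i+\tilde P_iF+\tilde K^\top R_i^\lambda\tilde K\to0. \tag{5.5}
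$$

The first relation bounds the symmetric part of $\tilde A$. Its skew-symmetric part is then bounded as well, because

$$
\|\tilde A_{\rm sym}\|_F^2-\|\tilde A_{\rm skew}\|_F^2=\operatorname{tr}(\tilde A^2)=\operatorname{tr}(A^2)/\tau^2\to0.
$$

Pass to a subsequence along which all these matrices and $\lambda$ converge, and use the same symbols for the limits. Then (5.5) holds with equalities, and $\operatorname{tr}F=-1$. The first equality gives $\|\tilde K\|_F^2=2$. Together with (5.4), this yields

$$
\sum_i\operatorname{tr}\big(\tilde B_i^\top\tilde P_i(2I-\tilde P_i)\tilde B_i\big)=0.
$$

Since $\varepsilon I\le\tilde P_i\le2I$, we conclude that $(2I-\tilde P_i)\tilde B_i=0$ for each $i$.

Subtract the second equality in (5.5) from twice the first. Multiply the result by $\tilde B_i^\top$ on the left and $\tilde B_i$ on the right. The terms containing $F$ vanish, leaving

$$
(\tilde K\tilde B_i)^\top(2I-R_i^\lambda)(\tilde K\tilde B_i)=0.
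$$

The matrix $2I-R_i^\lambda$ is block diagonal and positive semidefinite, with $i$th block $I$. Hence $\tilde K_i\tilde B_i=0$ for all $i$, contradicting (5.4).

#### Case (S1)

Write $B=B_iM_i$. We have $\sum_iR_i^\lambda\ge I$ and $Q_i^\lambda\ge Q_i>0$, so $G\le c\sum_iP_i$. Therefore

$$
\operatorname{tr}(B^\top GB)\le c\sum_i\|M_i\|^2\operatorname{tr}(B_i^\top P_iB_i)\le c\tau,
$$

and part (i) gives (5.2).

#### Cases (S2)–(S4)

If the two columns in (S3) are dependent, then (S1) applies. We may thus assume that $B$ has a left inverse $B^+$.

*Step 1: uniform bounds.* Let $H>0$ solve $A_K^\top H+HA_K+I=0$. Since $Q_i^\lambda\ge Q_i>0$, we have $H\le cP_i$ for all $i$. Part (i) gives

$$
\operatorname{tr}(B^\top HB)\le c,\qquad \operatorname{tr}(H^{-1})=-2\operatorname{tr}A_K\le c. \tag{5.6}
$$

Since $G\le(\|\bar Q\|+\|K\|^2)H$, it remains to bound $K$.

The quantity $x^\top Hx$ decreases along closed-loop trajectories. Thus (5.6) implies $\|e^{A_Kt}B\|\le c$ for all $t\ge0$. Each player pays for its own input, so we also have

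$$
\int_0^\infty\|K_ie^{A_Kt}B_i\|_F^2\,dt\le\operatorname{tr}(B_i^\top P_iB_i)\le c.
$$

Taking Laplace transforms, we obtain for real $s>0$

$$
\|X(s)\|\le c/s,\qquad \|S_{ii}(s)-I\|\le c/\sqrt s. \tag{5.7}
$$

We will use the standard feedback identities

$$
S(s)=B^+(sI-A)X(s),\qquad S(s)^{-1}=I+K(sI-A)^{-1}B,\qquad 
\det S(s)=\frac{\det(sI-A)}{\det(sI-A_K)}. \tag{5.8}
$$

Suppose now that $\|K\|\to\infty$ along a sequence in $\mathcal Z$. After passing to a subsequence, $\rho=\rho(A_K)$ either stays bounded or tends to infinity.

*Step 2: bounded poles.* Suppose that $\rho$ stays bounded. Then the monic polynomial $\chi(s)=\det(sI-A_K)$ has bounded coefficients. The polynomial matrix $\chi S$ has degree $n$. By (5.7) and (5.8), it is bounded at $s=1,\dots,n+1$, so its coefficients are bounded by interpolation.

Each Laurent coefficient of $S$ at infinity is therefore bounded. Since $S(\infty)=I$, the same holds for $S^{-1}$. By (5.8), the matrix $K[B\ \ AB\ \cdots\ A^{n-1}B]$ is bounded. Controllability then bounds $K$, a contradiction.

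*Step 3: escaping poles.* Suppose that $\rho\to\infty$. By (5.6), the real parts of the eigenvalues of $A_K$ remain bounded. Along a subsequence,

$$
\rho^{-n}\chi(\rho\zeta)\longrightarrow\hat\chi(\zeta)=\zeta^{n-2k}\prod_{l=1}^k(\zeta^2+\omega_l^2),
$$

where $k\ge1$ and $0<\omega_l\le1$.

The matrix $\rho^{-n}\chi(\rho\zeta)\cdot\rho X(\rho\zeta)$ is a polynomial in $\zeta$ of degree $n-1$, with leading coefficient $B$. By (5.7) and interpolation, its coefficients are bounded. Along a further subsequence, $\rho X(\rho\zeta)$ therefore converges to a real rational matrix $\hat X$ with denominator $\hat\chi$. By (5.8),

$$
S(\rho\zeta)\longrightarrow\hat S(\zeta):=\zeta B^+\hat X(\zeta),
$$

locally uniformly away from the roots of $\hat\chi$. From the leading coefficient, (5.7) and (5.8), we get

$$
\hat S(\infty)=I,\qquad \hat S_{ii}\equiv I,\qquad 
\det\hat S(\zeta)=\prod_{l=1}^k\frac{\zeta^2}{\zeta^2+\omega_l^2}\not\equiv1. \tag{5.9}
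$$

Moreover, $\hat S$ is bounded on $(0,\infty)$ by (5.7). It has no pole at zero, and hence no real pole. We now obtain a contradiction in each case.

*(S2).* On $|\zeta|=2$, the inverses $S(\rho\zeta)^{-1}$ converge uniformly. Their Laurent coefficients $\rho^{-l-1}KA^lB$, $l\ge0$, therefore converge. In particular, $KB/\rho\to L$ for some $L$. Since $KA^lB=(KB)B^{-1}A^lB$, the coefficients with $l\ge1$ tend to zero. Thus $\hat S=(I+L/\zeta)^{-1}$.

By (5.9), $\operatorname{tr}\hat S\equiv m$, so $\operatorname{tr}(L^l)=0$ for all $l\ge1$. Then $L$ is nilpotent and $\det\hat S\equiv1$, contradicting (5.9).

*(S3).* Here $\hat S$ is $2\times2$, and

$$
\hat S_{12}(\zeta)\hat S_{21}(\zeta)=1-\prod_{l=1}^k\frac{\zeta^2}{\zeta^2+\omega_l^2}.
$$

The right side is positive on $\mathbb R$ and has a zero of order exactly two at infinity. Both factors on the left vanish at infinity, so each has a simple zero there. Hence $\hat S_{12}$ has opposite signs near $+\infty$ and $-\infty$. Neither factor has a real pole, so the product has a real zero. This is a contradiction.

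*(S4).* If $n=2k$, then $\hat\chi(0)\ne0$ and $\hat S(0)=0$, contradicting $\hat S_{ii}\equiv I$. Since $n\le4$, the only other possibility is $k=1$. In that case

$$
\hat S(\zeta)=I+\frac{Z}{\zeta-\mathrm j\omega_1}+\frac{\overline Z}{\zeta+\mathrm j\omega_1}.
$$

Integrating around $\mathrm j\omega_1$ shows that $Z$ is a limit of residues at simple eigenvalues of $A_K/\rho$. It therefore has rank at most one, say $Z=vw^\top$.

Partition $v$ and $w$ by players. Since $\hat S_{ii}\equiv I$, for each $i$ either $v_i=0$ or $w_i=0$. Hence $w^\top v=w^\top\overline v=0$, and $(\hat S-I)^2\equiv0$. This gives $\det\hat S\equiv1$, again contradicting (5.9).

This proves (5.2) in every case. ∎

### 5.2 Proof of Theorem 4.4

We use two standard facts.

- **Semialgebraic sets** [22]. A semialgebraic set has finitely many connected components, and each is path connected.
- **Brouwer degree** [19, 23]. Let $\mathcal O\subset\mathbb R^d\times[0,1]$ be bounded and relatively open, with slices $\mathcal O_\lambda$. Let $E$ be continuous on $\overline{\mathcal O}$ and nonzero on the relative boundary. Then $\deg(E^\lambda,\mathcal O_\lambda,0)$ does not depend on $\lambda$. It vanishes if the slice contains no zero. If $E^\lambda$ is smooth and its zeros are nondegenerate, it equals the sum of the signs of their Jacobian determinants.

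**Existence and part (i).** The map $K\mapsto G_K$ is smooth and has a minimum in the Loewner order at $\bar K$. Its derivative there is zero. Since $E^0(K)=K-B^\top G_K$, the derivative of $E^0$ at its only zero $\bar K$ is the identity.

The set $\mathcal Z$ is semialgebraic, and it is compact by Theorem 4.2. Let $\mathcal C$ be its component containing $(\bar K,0)$. Choose a bounded, relatively open neighborhood $\mathcal O$ of $\mathcal C$ such that

$$
\overline{\mathcal O}\subset\mathcal K\times[0,1],\qquad \overline{\mathcal O}\cap\mathcal Z=\mathcal C.
$$

The degree on $\mathcal O_0$ is one, so the degree on $\mathcal O_1$ is one. Hence $\mathcal C$ contains a point $(K^*,1)$. By Lemma 2.4, $K^*$ is an equilibrium. The path exists because $\mathcal C$ is path connected.

**Part (ii).** Consider the polynomial map on $N$-tuples of symmetric matrices

$$
\mathcal R(P_1,\dots,P_N)=\big(-A_K^\top P_i-P_iA_K-K^\top R_iK\big)_{i=1}^N,\qquad K_i=B_i^\top P_i.
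$$

By Sard's theorem, almost every $(Q_1,\dots,Q_N)$ is a regular value of $\mathcal R$. Fix a positive definite regular value and an equilibrium $K$.

Let $\Delta$ lie in the kernel of $DE^1(K)$, and let $\Pi_i$ be the derivative of $P_{i,K}$ in the direction $\Delta$. Then $\Delta_i=B_i^\top\Pi_i$. Differentiating (2.2) shows that $(\Pi_i)_i$ lies in the kernel of $D\mathcal R$. Thus all $\Pi_i$ vanish, and $\Delta=0$.

Every equilibrium is therefore nondegenerate, and by compactness there are finitely many. Apply the degree argument to a neighborhood of all of $\mathcal Z$. The signs of the Jacobian determinants at $\lambda=1$ sum to one, so the number of equilibria is odd. ∎

### 5.3 Proof of Theorem 4.5

If $\theta\le2$, Theorem 4.4 applies through (P1) or (P2). If $\theta>2$, take the game of §2.1 with $r=\theta$ and $N\ge(\theta-1)/(\theta-2)$. It satisfies the hypotheses in (a), and $1+r(N-1)\ge2N$. By Lemma 2.1 it has no equilibrium. ∎

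## 6 Discussions

### 6.1 Singular Cross Weights

Suppose that $(A,B)$ is controllable, $Q_i>0$, and $R_{ij}=0$ for $j\ne i$. Replacing these cross weights by $\delta I$ produces a game with an equilibrium, for every $\delta\in(0,2)$. For $\delta\le1$, the damping bound (4.1) is uniform in $\delta$. Outside (S1)–(S4), we have not shown that the gains stay bounded as $\delta\to0$.

When $B$ has full column rank, §5.1 shows that unbounded gains require a matrix $\hat S$ as in (5.9). Such matrices do exist for larger input dimensions. If $\Omega$ is the planar rotation by $\pi/2$, then

$$
\hat S(\zeta)=\begin{bmatrix}I&(\zeta I-\Omega)^{-1}\\(\zeta I+\Omega)^{-1}&I\end{bmatrix}
$$

has determinant $\zeta^4/(\zeta^2+1)^2$. This is not a counterexample to existence, but it shows that the remaining case needs a further argument.

### 6.2 Uncontrollable Stable Modes

Suppose that

$$
A=\begin{bmatrix}A'&A_{12}\\0&A_{22}\end{bmatrix},\qquad B_i=\begin{bmatrix}B_i'\\0\end{bmatrix},
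$$

where $A_{22}$ is Hurwitz and the game on the first block satisfies Assumption 2.3. Take an equilibrium $K'$ of that game, with value matrices $P_i'$.

Stack the upper-right blocks of the unknown $P_i$ into a matrix $\Xi$. The upper-right blocks of (2.3) form a Sylvester equation with left side $\mathcal M\Xi+\Xi A_{22}$, where

$$
\mathcal M_{ij}=\delta_{ij}(A'-B'K')^\top+(K_j'^\top R_{ij}-P_i'B_j')B_j'^\top
$$

and $\delta_{ij}$ is the Kronecker delta. This equation is solvable if $\mathcal M$ and $-A_{22}$ share no eigenvalue. The lower-right blocks then solve Lyapunov equations for $A_{22}$. Since $\mathcal M$ does not depend on $A_{22}$, an equilibrium exists for almost every Hurwitz $A_{22}$.

## 7 Concluding Remarks

A common Lyapunov certificate can take the place of a common cost in general-sum LQ differential games. For controllable games with positive definite weights, it gives existence up to the exact threshold $R_{ij}\le2R_{jj}$. Three questions remain.

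**Zero cross weights.** Does an equilibrium exist for every controllable pair when $Q_i>0$ and $R_{ij}=0$ for $j\ne i$?

**Discrete time.** Our proof uses the identity (3.1), which is specific to continuous time. A discrete-time theory would need a different estimate.

**Learning dynamics.** Theorem 4.2 confines the zeros of the natural gradient field. We have not shown that its trajectories stay bounded or converge. The path in Theorem 4.4 suggests another method, which starts at the cooperative controller and tracks equilibria as the objectives separate.

## A Supplementary Proofs

### A.1 Proof of Lemma 2.4

Let the other players keep their gains, and put $v=u_i+K_ix$. Then $\dot x=A_Kx+B_iv$, and (2.2) gives

$$
\frac{d}{dt}(x^\top P_ix)+x^\top Q_ix+\sum_ju_j^\top R_{ij}u_j
=\|v\|^2+2v^\top(B_i^\top P_i-K_i)x.
$$

If $K_i=B_i^\top P_i$ and $x(t)\to0$, then $J_i=x(0)^\top P_ix(0)+\|v\|_{L^2}^2$. Hence $v=0$ is optimal.

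If $K_i\ne B_i^\top P_i$, choose $x(0)$ such that $e=(B_i^\top P_i-K_i)x(0)\ne0$. Take $v=-e$ on $[0,h]$ and $v=0$ afterwards. The cost changes by $-h\|e\|^2+O(h^2)$, which is negative for small $h>0$. ∎

### A.2 Proof of Lemma 3.1

Let $G=G_K$ satisfy $\operatorname{tr}(B^\top GB)\le c$. Then $GBB^\top G\le cG$. Completing the square in (3.2) gives

$$
A^\top G+GA+\bar Q+(K-B^\top G)^\top(K-B^\top G)=GBB^\top G\le cG. \tag{A.1}
$$

By controllability, there is a gain $L$ such that all eigenvalues of $M=A-BL-cI$ have positive real part. This gain does not depend on $K$. Using (A.1) and

$$
-L^\top B^\top G-GBL\le L^\top L+GBB^\top G,
$$

we obtain $M^\top G+GM\le L^\top L$. Therefore

$$
G=\int_0^\infty e^{-M^\top t}(M^\top G+GM)e^{-Mt}\,dt
\le\int_0^\infty e^{-M^\top t}L^\top Le^{-Mt}\,dt.
$$

Thus $G$ is bounded, and (A.1) then bounds $K$.

Any limit point $(K,G)$ satisfies (3.2), with $G\ge\bar P>0$ and $\operatorname{tr}(B^\top GB)\le c$. Since $\bar Q>0$, Lyapunov's theorem shows that $A_K$ is Hurwitz and $G=G_K$. The set is closed and bounded, hence compact. ∎
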